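\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={5.76in, 8.5in}]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\rank}{rank}

\title[Splitting of Type I ancient solutions]{Splitting of Type~I ancient Ricci flows via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lynch and Royo Abrego proved that a simply connected, noncompact, $\kappa$-noncollapsed Type~I ancient Ricci flow with nonnegative sectional curvature is the product of a Euclidean space and a compact manifold. We give a short proof based on the maximum principle, which compares the Ricci tensor with the Hessian of a solution of the heat equation. It uses no solitons, monotonicity formulas or asymptotic cones, and it does not require noncollapsing.
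\end{abstract}

\maketitle

\section{Introduction}

Magnifying a Ricci flow near a singularity produces, in the limit, a solution defined on a time interval $(-\infty,T]$. Such solutions are called ancient, and one expects them to be very rigid when their curvature is nonnegative. In dimension 3 the noncollapsed ones are now classified \cite{Perelman, Brendle_20, BDS}. In arbitrary dimension much less is known, and it is natural to begin with solutions whose curvature decays at the self-similar rate as $t\to-\infty$.

All solutions in this paper are connected and complete. An $n$-dimensional ancient solution $(M,g(t))$, $t\in(-\infty,T]$, is Type~I if
\[|\Rm|\leq \frac{A}{T-t}\]
for some constant $A>0$ and all $t<T$. If there is no such constant, it is Type~II. Our purpose is to give a simple proof of the following splitting theorem.

\begin{theorem}\label{main}
Let $(M,g(t))$, $t\in(-\infty,T]$, be a nonflat Type~I ancient solution with nonnegative sectional curvature. Suppose $M$ is simply connected and noncompact. Then there are an integer $1\leq m\leq n-2$ and a compact solution $(N,g_N(t))$ such that $(M,g(t))$ is isometric to $\mathbb{R}^m\times(N,g_N(t))$ for all $t\leq T$.
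\end{theorem}

For ancient $\kappa$-solutions, that is, under the further hypotheses of bounded curvature and $\kappa$-noncollapsing, this is the main theorem of Lynch and Royo Abrego \cite[Theorem~1.1]{LRA}. Passing to the universal cover gives the following consequence.

\begin{corollary}\label{Type II}
A noncompact ancient solution with nonnegative sectional curvature, whose Ricci tensor is positive definite at some point, is Type~II.
\end{corollary}

The proof in \cite{LRA} rests on two substantial theorems. The first, due to Perelman and Naber \cite{Perelman, Naber}, uses the monotonicity of the reduced volume to show that a blow-down of the solution is a shrinking soliton. The second is the structure theorem of Munteanu and Wang \cite{MW} for nonnegatively curved shrinkers. The splitting of the shrinker is then carried over to an asymptotic cone of $M$, and from there to $M$ itself. Shi and Xu \cite{SX} recently shortened the Munteanu--Wang step by integrating the Hessian of a Busemann function against the tensor $e^{-f}\Ric$, where $f$ is the soliton potential. This tensor is divergence-free because of the soliton equation, so the other steps are still needed.

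We use neither theorem, and no asymptotic cones. Their place is taken by one application of the maximum principle (Lemma~\ref{comparison}). We do take a blow-down, but only in order to find a strictly convex function on it. Beyond classical Riemannian geometry and linear parabolic theory, the argument needs only Shi's derivative estimates and Hamilton's maximum principles and compactness theorem.

The Bryant soliton shows that Theorem~\ref{main} fails without the Type~I bound, and the twisted quotient $(\mathbb{R}\times\mathbb{S}^2)/\mathbb{Z}_2$ shows that it fails without simple connectivity. That noncollapsing can be omitted is a by-product of the proof. For positive sectional curvature, Corollary~\ref{Type II} already follows by combining \cite{LRA} with the work of Cheng and Zhang \cite{CZ}.

\subsection{Further related work}
Noncompact Type~I ancient solutions were studied by Hamilton \cite[Section~26]{Hamilton_Singularities} in dimension 2, and by Hallgren \cite{Hallgren} and Zhang \cite{Zhang} in dimension 3. The Type~I ancient $\kappa$-solutions which are weakly PIC2 are classified in \cite{Li, LRA}. For convex solutions of hypersurface flows, see \cite{Lynch}.

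Several of our ingredients are borrowed. The splitting of a compact factor by means of the heat flow of a convex function is due to Ni \cite{Ni}. The injectivity radius bound is that of Gromoll and Meyer \cite{GM}, and it was applied to Type~I solutions in \cite{CZ}. The idea of passing topological information to a blow-down by a distance distortion estimate comes from \cite{LRA}. The Ricci tensor has served as a barrier for the Lichnerowicz heat equation before, for example in \cite{Brendle_13}, and linear combinations of a Hessian with $t\Ric$ and $g$ appear in the study of flows coming out of cones \cite{DSS}. What we believe to be new is the supersolution \eqref{P} and its use here. It can be viewed as a parabolic counterpart of the integral identity in \cite{SX}, valid without any soliton structure.

\subsection{Outline}
Section~\ref{compact factor} contains known material, with proofs. Its outcome is Ni's decomposition of the solution into a compact factor and a contractible factor.

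In Section~\ref{flat section} we show that the contractible factor is flat. The Ricci tensor and the Hessian of a solution $u$ of the heat equation satisfy the same linear parabolic equation. The Type~I condition allows the former to have size $|t|^{-1}$, whereas the latter is $O(|t|^{-1/2})$ as $t \to 0$ if $u$ is Lipschitz. Thus, if $u$ is initially strictly convex on a large enough region, comparison improves the curvature bound to $O(|t|^{-1/2})$. The blow-down of a contractible solution supplies such initial data along a sequence of scales tending to infinity, and scaling back shows that the curvature vanishes.

\section{Splitting off the compact factor}\label{compact factor}

Until the proof of Theorem~\ref{main}, we work with solutions defined for $t\in(-\infty,0)$ which satisfy
\begin{equation}\label{class}
\sec\geq0,\qquad |\Rm|\leq \frac{A}{|t|}.
\end{equation}
These conditions pass to parabolic rescalings, to smooth limits and to the factors of a product. We write $C$ for constants depending only on $A$ and the dimension. Shi's estimates \cite{Shi} bound all derivatives of the curvature on compact time intervals, and in particular give
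\begin{equation}\label{Shi}
|\nabla\Ric|\leq C|t|^{-3/2}.
\end{equation}

An exhaustion is a continuous function with compact sublevel sets. We call a function strictly convex if it is smooth and has positive definite Hessian. The goal of this section is the following result of Ni (see \cite{Ni}, Theorem~2.3 of the arXiv version). Since we need it on an infinite time interval, we reproduce the argument.

\begin{proposition}[Ni]\label{Ni}
A simply connected solution satisfying \eqref{class} is a product $(N,g_N(t))\times(X,g_X(t))$, where $N$ is compact and, for each $t<0$, $(X,g_X(t))$ admits a strictly convex exhaustion with bounded gradient. Either factor may be a point.
\end{proposition}

We first recall the maximum principles we need. Let $\Box=\partial_t-\Delta$ and $\Box_L=\partial_t-\Delta_L$, where
\[(\Delta_Lh)_{ij}=\Delta h_{ij}+2\Rm_{ikjl}h_{kl}-\Ric_{ik}h_{kj}-\Ric_{jk}h_{ki}\]
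is the Lichnerowicz Laplacian. Along any Ricci flow we have (see \cite[Chapter~2]{CLN})
\begin{equation}\label{identities}
\Box_L\Ric=0,\qquad \Box_Lg=-2\Ric,\qquad \Box_L\nabla^2u=\nabla^2\Box u.
\end{equation}
If $\sec\geq0$ and $h\geq0$, then diagonalising $h$ shows that $\Rm_{ikjl}h_{kl}\geq0$. Hence Hamilton's maximum principles apply in the following form (see \cite[Lemma~8.2]{Hamilton_86} and \cite[Chapter~12]{Chow_II}).

\begin{theorem}[Hamilton]\label{MP}
Let $h$ be a smooth time-dependent symmetric two-tensor on a solution satisfying \eqref{class}.
\begin{enumerate}[(a)]
\item If $h$ is bounded and $\Box_Lh\geq0$ on $M\times[s,s']$, and $h\geq0$ at time $s$, then $h\geq0$ on $M\times[s,s']$.
\item If $h\geq0$ and $\Box_Lh=0$, then $\rank h(x,t)\leq\rank h(x',t')$ for all $x,x'$ and $t<t'$. On an open time interval where the rank is constant, the null space of $h$ and its orthogonal complement are parallel and independent of time.\footnote{This is usually stated in an evolving orthonormal frame. Parallel subbundles are invariant under $\Ric$, so the two subbundles are then also fixed in $TM$.}
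\end{enumerate}
\end{theorem}

We call a smooth function $f$ \emph{admissible} at time $s$ if it is equal to a constant outside a compact set and $|\nabla f|_{g(s)}\leq1$. Its \emph{heat flow} is the bounded solution of $\Box u=0$ on $M\times[s,0)$ with $u(\cdot,s)=f$. By standard parabolic theory, $u$ exists and has bounded derivatives on compact time intervals. The next lemma is a Bernstein estimate, together with a form of Hamilton's distance distortion estimate \cite[Section~17]{Hamilton_Singularities}.

\begin{lemma}\label{heat}
Assume \eqref{class}, and let $s<t<0$. The heat flow $u$ of any function $f$ which is admissible at time $s$ satisfies, at time $t$,
\begin{equation}\label{Bernstein}
|\nabla u|\leq1,\qquad |\nabla^2u|^2\leq\frac{C|s|}{(t-s)|t|},\qquad |u-f|\leq C\sqrt{|s|}.
\end{equation}
Moreover,
\begin{equation}\label{distance}
d_{g(t)}\leq d_{g(s)}\leq d_{g(t)}+C\sqrt{|s|}.
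\end{equation}
\end{lemma}

\begin{proof}
We have $\Box|\nabla u|^2=-2|\nabla^2u|^2$ and, by \eqref{identities}, $\Box|\nabla^2u|^2\leq C|t|^{-1}|\nabla^2u|^2$. The function $\sigma(t)=(t-s)|t|/|s|$ satisfies $\sigma(s)=0$, $\sigma'\leq1$ and $\sigma\leq|t|$. So for $c=2/(1+C)$,
\[\Box\big(|\nabla u|^2+c\sigma|\nabla^2u|^2\big)\leq0,\]
and the maximum principle gives the first two bounds in \eqref{Bernstein}. The third follows from $\partial_tu=\Delta u$ and $\int_s^0\sigma^{-1/2}\,dt=\pi\sqrt{|s|}$.

The first inequality in \eqref{distance} holds because $\Ric\geq0$. For the second, \eqref{Bernstein} gives
\[f(y)-f(x)\leq u(y,t)-u(x,t)+C\sqrt{|s|}\leq d_{g(t)}(x,y)+C\sqrt{|s|},\]
and the supremum of the left-hand side over admissible $f$ is $d_{g(s)}(x,y)$.
\end{proof}

Admissible functions will be produced by truncation. For $\rho>0$, fix a smooth function $\theta_\rho:\mathbb{R}\to\mathbb{R}$ which is the identity on $(-\infty,\rho]$, is constant on $[3\rho,\infty)$, and satisfies $-\rho^{-1}\leq\theta_\rho''\leq0$. Then $0\leq\theta_\rho'\leq1$. If $w$ is a smooth exhaustion with $|\nabla w|\leq1$, then $\theta_\rho(w)$ is admissible and
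\begin{equation}\label{truncation}
\nabla^2\big(\theta_\rho(w)\big)\geq\theta_\rho'(w)\nabla^2w-\rho^{-1}g.
\end{equation}

We also need two classical properties of strictly convex exhaustions. The second goes back to Gromoll and Meyer \cite{GM}.

\begin{lemma}\label{convex}
Let $(X,g)$ be a complete manifold with a strictly convex exhaustion $w$, and let $p$ be the minimum point of $w$.
\begin{enumerate}[(a)]
\item The manifold $X$ and all of the balls $B_g(p,r)$ are contractible.
\item If $\sec\leq A$, then $\inj\geq\pi/\sqrt A$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow of $-\nabla w$ fixes $p$ and preserves each sublevel set of $w$. Since $\nabla^2w>0$, it shrinks the lengths of curves in a given sublevel set at a uniform exponential rate. It therefore contracts $X$, and each ball about $p$, within itself to $p$. This proves (a).

Suppose $\inj(x)<\pi/\sqrt A$, and let $q$ minimise $w$ on the closed set $\{\inj\leq\inj(x)\}$. By Klingenberg's lemma there is a geodesic loop at $q$ of length $2\inj(q)$. Its midpoint $q'$ satisfies $\inj(q')\leq\inj(q)$, and $w(q')<w(q)$ by strict convexity. This contradicts the choice of $q$.
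\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ni}]
We may assume $M$ is noncompact. Fix $s<0$. By Cheeger and Gromoll \cite{CG}, $(M,g(s))$ has a convex Lipschitz exhaustion $b$, which we scale to be $\frac12$-Lipschitz. By Greene and Wu \cite[Section~2]{GW}, there are smooth functions $b_j$ with $|b_j-b|\leq1/j$, $|\nabla b_j|\leq1$ and $\nabla^2b_j\geq-g(s)/j$. Let $u_j$ be the heat flow of $\theta_j(b_j)$. The tensor
\[\nabla^2u_j+\tfrac2j\big(g+2(t-s)\Ric\big)\]
is annihilated by $\Box_L$, and is nonnegative at time $s$ by \eqref{truncation}. It therefore remains nonnegative. By \eqref{Bernstein} and interior estimates, a subsequence of the $u_j$ converges locally smoothly on $M\times(s,0)$ to a solution of $\Box u=0$ with
\[\nabla^2u\geq0,\qquad|\nabla u|\leq1,\qquad|u-b|\leq C\sqrt{|s|}.\]
In particular, $u(\cdot,t)$ is an exhaustion.

By Theorem~\ref{MP}(b), finitely many times divide $(s,0)$ into open intervals on which $\nabla^2u$ has constant rank. On each of them, de Rham's theorem splits the flow as $N\times X$, where $TN$ is the null space of $\nabla^2u$. Along a geodesic tangent to $N$, the function $u$ is affine and bounded below, hence constant. So each slice $N\times\{x\}$ lies in a level set of $u$, and $N$ is compact. On a slice $\{y\}\times X$, the function $u$ is a strictly convex exhaustion.

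It remains to see that the splitting depends neither on the interval nor on $s$. Since $X$ is contractible, $\dim N$ is the top degree in which $H_*(M;\mathbb{Z}_2)$ is nonzero. The rank is thus the same on all of the intervals and, being monotone, it is constant on $(s,0)$. Finally, a complete geodesic of $g(t)$ is bounded if and only if it is tangent to $N$, because a bounded convex function on $\mathbb{R}$ is constant. This description of $TN$ does not involve $s$, so one splitting serves for all $t<0$.
\end{proof}

\section{Contractible Type~I solutions are flat}\label{flat section}

Theorem~\ref{main} will follow from Proposition~\ref{Ni} and the next statement.

\begin{proposition}\label{flat}
A contractible solution satisfying \eqref{class} is flat.
\end{proposition}

The heart of the proof is the following improvement of the Type~I bound.

\begin{lemma}\label{comparison}
There is a constant $L>0$, depending only on $A$ and the dimension, with the following property. Let $(M,g(t))$ satisfy \eqref{class}. Suppose $f$ is admissible at time $-1$, vanishes at a point $p$, and satisfies
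\begin{equation}\label{initial}
\Lambda\nabla^2f+(f-L)\Ric+g\geq0\qquad\text{on }(M,g(-1))
\end{equation}
for some $\Lambda\geq1$. Then the scalar curvature satisfies $R(p,t)\leq C\Lambda|t|^{-1/2}$ for all $t\in[-\frac12,0)$.
\end{lemma}

\begin{proof}
Let $u$ be the heat flow of $f$. By \eqref{Shi} and \eqref{Bernstein}, there is a constant $B\geq1$, depending only on $A$ and the dimension, such that $|\nabla\Ric|\leq\frac B4|t|^{-3/2}$ and $u(p,t)\leq B$. Set $L=5B+1$, and for $t\in[-1,0)$ define
\begin{equation}\label{P}
P=\Lambda\nabla^2u+\phi\Ric+B|t|^{-1/2}g,\qquad \phi=u-L+4B\big(1-|t|^{1/2}\big).
\end{equation}
By \eqref{initial}, $P\geq0$ at $t=-1$. Since $\Box\phi=2B|t|^{-1/2}$ and $\nabla\phi=\nabla u$, the identities \eqref{identities} give $\Box_L\nabla^2u=0$ and
\begin{align*}
\Box_L(\phi\Ric)&=2B|t|^{-1/2}\Ric-2\nabla_{\nabla u}\Ric,\\
\Box_L\big(B|t|^{-1/2}g\big)&=\tfrac B2|t|^{-3/2}g-2B|t|^{-1/2}\Ric.
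\end{align*}
Adding these and using $|\nabla u|\leq1$, we obtain
\[\Box_LP=\tfrac B2|t|^{-3/2}g-2\nabla_{\nabla u}\Ric\geq0.\]
As $P$ is bounded on compact time intervals, Theorem~\ref{MP}(a) shows that $P\geq0$ for all $t\in[-1,0)$. At the point $p$ we have $\phi\leq-1$ by the choice of $L$, and hence
\[\Ric\leq\Lambda\nabla^2u+B|t|^{-1/2}g.\]
For $t\geq-\frac12$, \eqref{Bernstein} gives $|\nabla^2u|\leq C|t|^{-1/2}$. The claim follows by taking the trace.
\end{proof}

To apply the lemma we need a function satisfying \eqref{initial} for a sequence of rescalings, with $\Lambda$ independent of the scale. We construct it on the limit.

\begin{proof}[Proof of Proposition~\ref{flat}]
Let $(X,g(t))$ be the solution. Its compact factor in Proposition~\ref{Ni} is a contractible closed manifold, hence a point. So each $g(t)$ admits a strictly convex exhaustion. Let $p$ be the minimum point of such an exhaustion for $g(-1)$.

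\emph{Step 1: The blow-down has no compact factor.} Choose scales $\lambda_k\in(0,1)$ tending to zero, and set $g_k(t)=\lambda_kg(\lambda_k^{-1}t)$. These flows satisfy \eqref{class}, and $g_k(-1)$ has injectivity radius at least $\pi/\sqrt A$ by Lemma~\ref{convex}(b). By Hamilton's compactness theorem \cite{Hamilton_Compactness}, a subsequence of $(X,g_k(t),p)$ converges to a complete solution $(\bar X,\bar g(t),\bar p)$ satisfying \eqref{class}. That is, there are open sets $U_k$ exhausting $\bar X$ and embeddings $\Phi_k:U_k\to X$, with $\Phi_k(\bar p)=p$, such that $\Phi_k^*g_k\to\bar g$ locally smoothly. For each $r$, the image of $\Phi_k$ contains $B_{g_k(-1)}(p,r)$ when $k$ is large.

Applying \eqref{distance} with $s=-\lambda_k^{-1}$ and $t=-1$, we find that
\[B_{g_k(-1)}(p,r)\subset B_{g(-1)}\big(p,\lambda_k^{-1/2}r\big)\subset B_{g_k(-1)}(p,r+C)\]
for all $r>0$. The middle ball is contractible by Lemma~\ref{convex}(a). Given a compact set $K\subset\bar X$, choose $r$ so that $\Phi_k(K)$ lies in the first ball for all large $k$. For large $k$ the third ball lies in the image of $\Phi_k$, so pulling back the contraction shows that the inclusion $K\to\bar X$ is null-homotopic. In particular $\bar X$ is simply connected, and Proposition~\ref{Ni} applies to it. Its compact factor is a retract of $\bar X$ with null-homotopic inclusion, so it is contractible and hence a point. Thus $(\bar X,\bar g(-1))$ has a strictly convex exhaustion $w$, which we normalise so that $w(\bar p)=0$ and $|\nabla w|\leq\frac12$.

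\emph{Step 2: Construction of the initial data.} In this step all metrics are taken at time $-1$. Let $L$ be the constant of Lemma~\ref{comparison}. Since $\{w\leq L\}$ is compact, there is a $\Lambda\geq1$ such that $\Lambda\nabla^2w+(w-L)\Ric\geq0$ on this set. Fix $\rho>\max\{L,\Lambda\}$ and let $f=\theta_\rho(w)$. Then $f=w$ near $\{w\leq L\}$. Elsewhere we have $f\geq L$, and $\Lambda\nabla^2f>-\bar g$ by \eqref{truncation}. Therefore
\[|\nabla f|<1,\qquad\Lambda\nabla^2f+(f-L)\Ric+\bar g>0\]
on all of $\bar X$.

Outside the compact set $K=\{w\leq3\rho\}$, the function $f$ is equal to a constant larger than $L$. For large $k$, extend $f\circ\Phi_k^{-1}$ by this constant to a smooth function $f_k$ on $X$. The two strict inequalities above hold for $f_k$ and $g_k$ on $\Phi_k(K)$ when $k$ is large, by smooth convergence. They hold outside $\Phi_k(K)$ because $\Ric\geq0$. Since $f_k(p)=0$, Lemma~\ref{comparison} applies to $(X,g_k(t))$ with this fixed $\Lambda$.

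\emph{Step 3: Scaling back.} Fix $t<0$. For large $k$ we have $\lambda_kt\in[-\frac12,0)$, and so
\[R_g(p,t)=\lambda_kR_{g_k}(p,\lambda_kt)\leq C\Lambda\lambda_k^{1/2}|t|^{-1/2}.\]
Letting $k\to\infty$ shows that $R_g(p,t)=0$ for every $t<0$. Since $R\geq0$ and $\Box R=2|\Ric|^2\geq0$, the strong maximum principle gives $R\equiv0$. The sectional curvatures are nonnegative, so they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Translate time so that $T=0$. Then \eqref{class} holds for $t<0$, and Proposition~\ref{Ni} splits the solution as $N\times X$ with $N$ compact. The factor $X$ is contractible by Lemma~\ref{convex}(a), and hence flat by Proposition~\ref{flat}. It is therefore a static Euclidean space $\mathbb{R}^m$. By continuity, the product structure persists at $t=0$. Finally, $m\geq1$ because $M$ is noncompact, and $n-m\geq2$ because the solution is not flat.
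\end{proof}

\begin{thebibliography}{99}

\bibitem{Brendle_13}
S.~Brendle, \emph{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. 194 (2013), 731--764.

\bibitem{Brendle_20}
S.~Brendle, \emph{Ancient solutions to the Ricci flow in dimension 3}, Acta Math. 225 (2020), 1--102.

\bibitem{BDS}
S.~Brendle, P.~Daskalopoulos and N.~Sesum, \emph{Uniqueness of compact ancient solutions to three-dimensional Ricci flow}, Invent. Math. 226 (2021), 579--651.

\bibitem{CG}
J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972), 413--443.

\bibitem{CZ}
L.~Cheng and Y.~Zhang, \emph{On the noncollapsedness of positively curved Type I ancient Ricci flows}, arXiv:2102.03508.

\bibitem{Chow_II}
B.~Chow et al., \emph{The Ricci flow: techniques and applications. Part II. Analytic aspects}, Math. Surveys Monogr. 144, Amer. Math. Soc., 2008.

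\bibitem{CLN}
B.~Chow, P.~Lu and L.~Ni, \emph{Hamilton's Ricci flow}, Grad. Stud. Math. 77, Amer. Math. Soc., 2006.

\bibitem{DSS}
A.~Deruelle, F.~Schulze and M.~Simon, \emph{On the Hamilton--Lott conjecture in higher dimensions}, preprint, 2024.

\bibitem{GW}
R.~E.~Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 47--84.

\bibitem{GM}
D.~Gromoll and W.~Meyer, \emph{On complete open manifolds of positive curvature}, Ann. of Math. 90 (1969), 75--90.

\bibitem{Hallgren}
M.~Hallgren, \emph{Nonexistence of noncompact Type-I ancient three-dimensional $\kappa$-solutions of Ricci flow with positive curvature}, Commun. Contemp. Math. 21 (2019).

\bibitem{Hamilton_86}
R.~S.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem{Hamilton_Compactness}
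R.~S.~Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem{Hamilton_Singularities}
R.~S.~Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol.~II, International Press, 1995, 7--136.

\bibitem{Li}
Y.~Li, \emph{Ancient solutions to the K\"ahler Ricci flow}, Geom. Topol. 28 (2024), 3257--3283.

\bibitem{Lynch}
S.~Lynch, \emph{Uniqueness of convex ancient solutions to hypersurface flows}, J. Reine Angew. Math. 788 (2022), 189--217.

\bibitem{LRA}
S.~Lynch and A.~Royo Abrego, \emph{Ancient solutions of Ricci flow with Type I curvature growth}, arXiv:2211.06253.

\bibitem{MW}
O.~Munteanu and J.~Wang, \emph{Positively curved shrinking Ricci solitons are compact}, J. Differential Geom. 106 (2017), 499--505.

\bibitem{Naber}
A.~Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010), 125--153.

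\bibitem{Ni}
L.~Ni, \emph{Ricci flow and nonnegativity of sectional curvature}, Math. Res. Lett. 11 (2004), 883--904; arXiv:math/0305246.

\bibitem{Perelman}
G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Shi}
W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{SX}
Y.~Shi and Y.~Xu, \emph{A tensor compactness principle and applications to Ricci solitons}, arXiv:2612.12679.

\bibitem{Zhang}
Y.~Zhang, \emph{On three-dimensional Type I $\kappa$-solutions to the Ricci flow}, Proc. Amer. Math. Soc. 146 (2018), 4899--4903.

\end{thebibliography}

\end{document}
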